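\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks]{hyperref}

\newcommand{\class}[1]{\ensuremath{\mathbf{#1}}}
\renewcommand{\P}{\class{P}}
\newcommand{\FP}{\class{FP}}
\newcommand{\NP}{\class{NP}}
\newcommand{\E}{\class{E}}
\newcommand{\PH}{\class{PH}}
\newcommand{\ZPP}{\class{ZPP}}
\newcommand{\ONP}{\class{ONP}}
\newcommand{\coONP}{\class{co\text{-}ONP}}
\newcommand{\prMA}{\class{prMA}}
\newcommand{\prOMA}{\class{prOMA}}
\newcommand{\sOprMA}{\class{sOprMA}}
\newcommand{\prSBP}{\class{prSBP}}
\newcommand{\Ppoly}{\class{P/poly}}
\newcommand{\POpt}{\class{P/OptP}}
\newcommand{\SIZE}{\class{SIZE}}
\newcommand{\OGTD}{\class{OGTD}}
\newcommand{\OUGTD}{\class{OUGTD}}
\newcommand{\OMIN}{\class{OMIN}}
\newcommand{\OM}{\class{OM}}
\newcommand{\OUM}{\class{OUM}}
\newcommand{\OA}{\class{OA}}
\newcommand{\sOA}{\class{sOA}}
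\newcommand{\sOUA}{\class{sOUA}}
\newcommand{\Avoid}{\textup{\textsc{Avoid}}}
\newcommand{\GapMax}{\textup{\textsc{GapMax}}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\up}{\rotatebox{90}{$\subseteq$}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Below the Ultimate Karp--Lipton Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deepest known form of the Karp--Lipton theorem is due to Hirsch and
Volkovich~\cite{HV26b}: if $\NP\subseteq\Ppoly$, then $\PH$ equals their class $\OM$
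and its unique-advice subclass $\OUM$. We prove a collapse to a subclass of $\OUM$
that is proper relative to an oracle.

The collapse comes from generating advice in two steps. First take any string outside
the range of a stretching map; then solve one $\NP$ maximization problem that depends
on this string. Let $\OA$ be the class obtained when small circuits invert the map and
compute the maximum. Its definition involves no promise problems and no tester, yet
$\OA\subseteq\OMIN\cap\P^{\prOMA}\cap\ZPP^{\ONP}$. A restricted version $\sOUA$ lies in
$\OA\cap\OUM$. We show that $\NP\subseteq\Ppoly$ implies $\PH=\sOUA$, and that
$\OUM\not\subseteq\OA$ relative to an oracle.

Without the requirement of small circuits, the model is equivalent to generating advice
with a $\prMA$ oracle. This follows from a new algorithm: range avoidance is in
$\FP^{\prMA}$, on all instances and without advice. Previously this was known with a
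$\prSBP$ oracle, or with a $\prMA$ oracle on infinitely many lengths and with an advice
bit~\cite{RW26}. Unlike the latter algorithm, ours is not single-valued.
\end{abstract}

\section{Introduction}

\subsection{Karp--Lipton collapses}

By the theorem of Karp and Lipton~\cite{KL80}, polynomial-size circuits for $\NP$ would
collapse the polynomial hierarchy. Later refinements brought the target of the collapse
down to $\ZPP^{\NP}$~\cite{BCG96,KW98}, to symmetric alternation~\cite{Cai07} and its
input-oblivious version~\cite{CR06}, to $\P^{\prMA}$~\cite{CR11}, and to
$\P^{\prOMA}$~\cite{HV26a}.

Hirsch and Volkovich~\cite{HV26b} recently found a class below all of these. In their
class $\OM$, a \emph{generator} computes advice from $1^n$ using a strict oblivious
Merlin--Arthur ($\sOprMA$) oracle, a $\coONP$ \emph{tester} checks the advice, and a
polynomial-time \emph{decoder} applies it to the input. In $\OUM$, only one advice string
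passes the test. Their main theorem states that
\[
 \OUM\subseteq\OM\subseteq\OMIN\cap\P^{\sOprMA}\cap\ZPP^{\ONP},
\]
and that $\NP\subseteq\Ppoly$ implies $\PH=\OUM$.

There is a limit to how far relativizing arguments can go. Hirsch~\cite{Hir26} showed
that $\OUM$ contains $\POpt$, where the advice is the optimum of an $\NP$ maximization
problem on $1^n$. Relative to Wilson's oracle~\cite{Wil85}, $\P^{\NP}\supseteq\POpt$ has
linear-size circuits, while $\PH$ does not~\cite{Kan82}. Thus no relativizing proof gives
a collapse to $\POpt$. We place a collapse class between $\POpt$ and $\OUM$.

\subsection{Avoid--maximize generators}

The range avoidance problem $\Avoid$~\cite{KKMP21} asks, given a circuit
$C\colon\bit^m\to\bit^{m+1}$, for a string outside its range. We add one instance of this
problem to $\POpt$. On length $n$, an \emph{avoid--maximize generator} works as follows.
\begin{itemize}
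\item It receives an arbitrary string $z$, the \emph{seed}, outside the range of a
polynomial-time stretching map $C_n$.
\item It takes the largest $w$ that satisfies a polynomial-time predicate $V_n(z,w)$,
and outputs a suffix of $w$ as the advice.
\end{itemize}
The advice must be good for every seed. The generator is \emph{oblivious} if
polynomial-size circuits invert $C_n$ and compute the largest $w$ from $z$. These circuits
are not given to the generator; they serve as oblivious witnesses. The resulting class is
$\OA$ (``oblivious avoidance''). Its subclass $\sOA$ requires in addition that some seed
be computable with an $\sOprMA$ oracle, and $\sOUA$ also requires unique certified advice,
as $\OUM$ does (Definition~\ref{def:OA}).

\subsection{Our results}

\begin{mainthm}[a deeper collapse; Theorems~\ref{thm:cont}, \ref{thm:collapse}
and~\ref{thm:oracle}]\label{main:KL}\ 
\begin{enumerate}
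\item[\textup{(1)}] The following containments hold; the top row is from~\cite{HV26b}.
\[
\begin{array}{ccccccc}
 &&\OUM&\subseteq&\OM&\subseteq&\OMIN\cap\P^{\prOMA}\cap\ZPP^{\ONP}\\[2pt]
 &&\up&&\up&&\up\\[2pt]
 \POpt&\subseteq&\sOUA&\subseteq&\sOA&\subseteq&\OA
\end{array}
\]
\item[\textup{(2)}] If $\NP\subseteq\Ppoly$, then $\PH=\sOUA=\sOA=\OA$.
\item[\textup{(3)}] There is an oracle relative to which $\OUM\not\subseteq\OA$.
Relative to it, $\sOUA\subsetneq\OUM$ and $\sOA\subsetneq\OM$.
\end{enumerate}
\end{mainthm}

Parts (1) and (2) strengthen the collapse of~\cite{HV26b}. By part (3), no relativizing
argument shows that the new classes coincide with the old ones. A separation without an
oracle would imply $\NP\not\subseteq\Ppoly$.

The second result explains where the model comes from.

\begin{mainthm}[Theorems~\ref{thm:avoid} and~\ref{thm:normal}]\label{main:avoid}
$\Avoid\in\FP^{\prMA}$. Consequently, avoid--maximize generators, without the requirement
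of obliviousness, define exactly the class $\OGTD[\prMA]$ of languages whose circuits can
be constructed with a $\prMA$ oracle.
\end{mainthm}

Thus $\OA$ is an oblivious version of $\OGTD[\prMA]$. Theorem~\ref{main:avoid} also gives
circuit lower bounds. Here $\GapMax$ is a $\prMA$-complete problem defined in
Section~\ref{sec:avoid}.

\begin{mainthm}[Corollaries~\ref{cor:lb} and~\ref{cor:derand}]\label{main:lb}\ 
\begin{enumerate}
\item[\textup{(1)}] For every language $O$ consistent with $\GapMax$, the class $\OGTD[O]$
contains $\OA$, and it is not contained in $\SIZE[n^k]$ for any $k$.
\item[\textup{(2)}] Some language in $\P^{\NP}$ is consistent with $\GapMax$ if and only if
some language in $\E^{\NP}$ needs circuits of size $2^{\Omega(n)}$ for all large $n$.
\end{enumerate}
\end{mainthm}

\paragraph{What is not proved.}
The hard language in Theorem~\ref{main:lb}(1) depends on how $O$ answers queries outside
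the promise. We therefore obtain no fixed-polynomial lower bound for $\OGTD[\prMA]$ itself.
The same question for $\OM$, asked in~\cite{HV26b}, also remains open.

\subsection{Techniques}

\paragraph{Approximately correct trees (Theorem~\ref{main:avoid}).}
A length-doubling map expands a short string into an exponentially large
tree~\cite{GGM86}. Such trees were applied to the weak pigeonhole principle and to $\Avoid$
in~\cite{PWW88,Jer04,Kor22,CHR24}. Li~\cite{Li24} used the fact that no tree lists all
strings of the doubled length at its leaves. Checking all leaves of a tree takes a
universal quantifier. We instead maximize the \emph{fraction} of correct leaves, which a
$\prMA$ oracle can do approximately. When two trees are joined, their fractions are
averaged. So the approximation errors only add up along a path, and a greedy descent
finds a non-output. The descent resembles the minimum search of~\cite{HV26a}, but additive
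estimates suffice for it.

\paragraph{The collapse (Theorem~\ref{main:KL}(1),(2)).}
We start from the collapse to $\OUM$ and rewrite its generator with two known tools.
A hard truth table turns Merlin--Arthur queries into $\NP$
queries~\cite{IW97,GZ11,HV26a}. A run with $\NP$ queries is a single
maximum~\cite{Kre88}, which Hirsch~\cite{Hir26} showed how to find and certify
obliviously. The separate tester becomes unnecessary because the inverting circuit
refutes every string that is not a seed.

\paragraph{The separation (Theorem~\ref{main:KL}(3)).}
We hide a string that an $\OUM$ computation can recover. If an $\OA$ computation recovers
it too, then every candidate seed can be pushed into the range of $C_n$ by changing a few
oracle bits, in many disjoint ways. We push many candidates in at once, choosing the ways
at random. A small inverting circuit can notice only a few of the changes, and a counting
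argument then shows that it fails. The disjoint changes are in the spirit of block
sensitivity~\cite{Nis91}, and the counting is a sample-compression argument~\cite{LW86}.

\subsection{Related work}

Constructing hard functions by approximate counting goes back to Ayd{\i}nl{\i}o\u{g}lu,
Gutfreund, Hitchcock and Kawachi~\cite{AGHK11}. The method gives
$\Avoid\in\FP^{\prSBP}$; see~\cite[Section~5.3]{KLOR26}. Single-valued algorithms are known
with symmetric alternation~\cite{CHR24,Li24} and with linear orders~\cite{KP24}. The
closest result to Theorem~\ref{main:avoid} is by Ren and Williams~\cite{RW26}. Their
$\FP^{\prMA}$ algorithm is single-valued and queries only inside the promise, but it takes
an advice bit, works on infinitely many lengths, and relies on the PCP theorem. Ours works
on every instance and relativizes. Neither result subsumes the other.

The ``only if'' part of Theorem~\ref{main:lb}(2) was known from the stronger hypothesis
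that approximate counting is in $\FP^{\NP}$~\cite{AGHK11}. For infinitely many lengths it
follows from~\cite{RW26}. Part~(1) extends the lower bound for $\OMIN$~\cite{HVW26}, which
resolves the promise by linear orders, to every way of resolving it.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:avoid}
solves $\Avoid$ and proves Theorem~\ref{main:lb}. Section~\ref{sec:collapse} proves the
containments and the collapse, and Section~\ref{sec:oracle} constructs the oracle.
Section~\ref{sec:open} states open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and complexity classes}

Witnesses, random strings and advice have prescribed polynomial lengths. A tuple containing
$1^n$ is encoded so that its length determines $n$. Strings of equal length are compared
lexicographically.

A language is \emph{consistent} with a promise problem $\Pi$ if it contains all
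yes-instances and none of the no-instances. A machine with oracle $\Pi$ must be correct
with every consistent language. For a search problem in $\FP^{\Pi}$, different consistent
languages may lead to different solutions.

\begin{definition}[\cite{FSW09,HV26a,HV26b}]
A language is in $\ONP$ if it has an $\NP$ verifier for which, at each length, one witness
works for all members. A promise problem is in $\prMA$ if there is a polynomial-time
predicate $W(x,y,r)$ such that each yes-instance $x$ has a proof $y$ accepted for all $r$,
and on each no-instance every proof is accepted for fewer than a quarter of the strings
$r$. It is in $\prOMA$ if one proof $y_n$ works for all yes-instances of length $n$. It is
in $\sOprMA$ if, moreover, $W(x,y,r)\le W(x,y_{|x|},r)$ for all $x,y,r$.
\end{definition}

We have $\ONP\subseteq\sOprMA\subseteq\prOMA\subseteq\prMA$. Two oracles from any one of
these classes can be merged into one by tagging queries and concatenating proofs.

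\begin{definition}[\cite{HV26b}]
A \emph{generator} specifies, for each $n$, a nonempty set of \emph{legal outputs} of a
polynomial length. For a generator in $\FP^{\mathcal X}$, these are its outputs on $1^n$
over all languages consistent with its oracle $\Pi\in\mathcal X$. Advice $a$ is \emph{good}
for a language $L$ and a decoder $D\in\P$ at length $n$ if $D(x,a)=L(x)$ for all
$x\in\bit^n$.

For a class $\mathcal G$ of generators, $L\in\OGTD[\mathcal G,\mathcal B,\P]$ if there are
a generator in $\mathcal G$, a decoder, and a \emph{tester} in $\mathcal B$ (a language of
pairs $(1^n,a)$) that accepts all legal outputs and only good advice. In $\OUGTD$ the
tester accepts exactly one $a$ for each $n$. With $\ast$ in place of $\mathcal B$, the only
requirement is that all legal outputs be good. Put
$\OGTD[\mathcal X]=\OGTD[\FP^{\mathcal X},\ast,\P]$ and
\[
 \OM=\OGTD[\FP^{\sOprMA},\coONP,\P],\qquad \OUM=\OUGTD[\FP^{\sOprMA},\coONP,\P].
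\]
\end{definition}

In $\OMIN$~\cite{HVW26}, the advice is the minimum of a polynomial-time linear order that
depends only on $n$. The class $\POpt$ equals $\OGTD[\NP]$~\cite{Hir26}, and we take this
as its definition.

\subsection{Known facts}

\begin{itemize}
\item[(F1)] If $\NP\subseteq\Ppoly$, then $\PH=\OUM$~\cite[Theorem~1]{HV26b} and
$\prMA=\sOprMA$~\cite[Lemma~4.2]{HV26b}.
\item[(F2)] $\OGTD[\prMA]\subseteq\OMIN\subseteq\PH$~\cite[Theorem~3.5 and
Section~2]{HV26b}.
\item[(F3)] \cite{IW97,Kor22} There are a polynomial $p$, maps
$H_N\colon\bit^{p(N)-1}\to\bit^{p(N)}$ computable in time polynomial in $N$, and a
polynomial-time algorithm that turns $(1^N,z)$, for $z\in\bit^{p(N)}$, into a list of
$N$-bit strings with the following property. If $z$ is outside the range of $H_N$, then
every circuit with $N$ inputs and at most $N$ gates that accepts fewer than a quarter of
its inputs rejects some string of the list.
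\end{itemize}

The next lemma is the argument of Zachos and F\"urer~\cite{ZF87}. We include it to check
that it preserves obliviousness.

\begin{lemma}\label{lem:zf}
Suppose that a polynomial-time verifier accepts each yes-instance of $\Pi$ with probability
at least $2/3$ for some proof, and each no-instance with probability at most $1/3$ for
every proof. Then $\Pi\in\prMA$. If the proof can be chosen to depend only on the input
length, then $\Pi\in\prOMA$.
\end{lemma}

\begin{proof}
Repeat the verifier on the same proof until its error is below $1/(4t)$, where
$t=\rho+|x|+1$ and $\rho$ is the total number of random bits. This is possible because the
error decays exponentially while $t$ grows linearly. Add strings
$\sigma_1,\dots,\sigma_t\in\bit^\rho$ to the proof, and accept $r$ iff the repeated
verifier accepts some $r\oplus\sigma_i$. A no-instance is accepted with probability below
$1/4$. For a fixed yes-instance $x$ and a fixed $r$, random shifts fail with probability at
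most $2^{-t}$. There are at most $2^{t-1}$ such pairs at each length, so one choice of
shifts serves all of them.
\end{proof}

\begin{observation}\label{obs:est}
Let $v\in[0,1]$. For each $j=0,\dots,k-1$, suppose we get an answer that is yes if
$v\ge(j+1)/k$, no if $v\le j/k$, and arbitrary otherwise. The number of yes answers lies
between $\lfloor kv\rfloor$ and $\lceil kv\rceil$, so it determines $v$ to within $1/k$.
\end{observation}

\section{Range avoidance with Merlin--Arthur queries}\label{sec:avoid}

\subsection{Approximate maximization}

For a circuit $B(s,\beta)$, let $\val(B)=\max_s\Pr_\beta[B(s,\beta)=1]$. An instance
$(B,1^k,j)$ of $\GapMax$ is a yes-instance if $\val(B)\ge(j+1)/k$ and a no-instance if
$\val(B)\le j/k$. Sampling $\beta$ and applying Lemma~\ref{lem:zf} gives
$\GapMax\in\prMA$. Every problem in $\prMA$, and in particular every $\NP$ language,
reduces to the case $k=2$, $j=1$.

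The following prefix search is standard (cf.~\cite{Gol11}).

\begin{lemma}\label{lem:max}
Given $B$ and $\delta\in(0,1]$, one can compute, with a $\GapMax$ oracle and in time
polynomial in $|B|$ and $1/\delta$, a number $e$ and a string $s$ such that
$|e-\val(B)|\le\delta$ and $\Pr_\beta[B(s,\beta)=1]\ge\val(B)-\delta$.
\end{lemma}

\begin{proof}
Let $|s|=m\ge1$ and $k=\lceil2m/\delta\rceil$. Observation~\ref{obs:est} estimates the
value of any circuit to within $1/k$, which gives $e$. Fix the bits of $s$ in turn, each
time keeping the restriction with the larger estimate. The value of a circuit is the larger
of the values of its two restrictions, so each bit loses at most $2/k$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:avoid}
$\Avoid\in\FP^{\prMA}$.
\end{theorem}

\begin{proof}
Let $C\colon\bit^m\to\bit^{m+1}$ be the instance; the case $m=0$ is trivial.

\emph{Doubling the length}~\cite{Kor22}. Let $C^{(0)}$ be the identity on $\bit^m$. If
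$C^{(j)}(s)=uv$ with $|u|=m$, put $C^{(j+1)}(s)=C(u)v$. Let $yv$, with $|y|=m+1$, be a
non-output of $C^{(j+1)}$. Either $y$ is a non-output of $C$, or $\NP$ queries find $u$
with $C(u)=y$, and then $uv$ is a non-output of $C^{(j)}$. Since $C^{(0)}$ is onto,
repeating this step ends in the first case. It therefore suffices to find a non-output of
$G=C^{(m)}\colon\bit^m\to\bit^{2m}$.

\emph{The trees.} Write $G(s)=G_0(s)G_1(s)$ with halves of length $m$. Let $G_\varepsilon$
be the identity, where $\varepsilon$ is the empty string, and put
$G_{b\beta}(s)=G_\beta(G_b(s))$ for a bit $b$. For $|\alpha|\le2m$ and $s\in\bit^m$, define
\[
 \agr(\alpha,s)=\Pr_{\beta\in\bit^{2m-|\alpha|}}\bigl[G(G_\beta(s))=\alpha\beta\bigr],
 \qquad v(\alpha)=\max_s\agr(\alpha,s).
\]
Then $v(\alpha)$ is the value of a polynomial-size circuit, so Lemma~\ref{lem:max} applies
to it. We use three properties.
\begin{itemize}
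\item[(a)] $v(\varepsilon)\le2^{-m}\le1/2$, because every $\beta$ that is counted lies in
the range of $G$.
\item[(b)] If $|\alpha|<2m$, then
$\agr(\alpha,s)=\frac12\bigl(\agr(\alpha0,G_0(s))+\agr(\alpha1,G_1(s))\bigr)$, by
conditioning on the first bit of $\beta$.
\item[(c)] If $|\alpha|=2m$ and $\alpha$ is in the range of $G$, then $v(\alpha)=1$.
\end{itemize}

\emph{The descent.} Put $\delta=1/(13m)$ and $\alpha=\varepsilon$. While $|\alpha|<2m$,
repeat the following steps.
\begin{enumerate}
\item For $b\in\bit$, compute $e_b$ and $s_b$ with $|e_b-v(\alpha b)|\le\delta$ and
$\agr(\alpha b,s_b)\ge v(\alpha b)-\delta$.
\item If $s_0s_1$ is outside the range of $G$ (one $\NP$ query), output it and stop.
\item Otherwise append to $\alpha$ a bit $b$ with the smaller $e_b$.
\end{enumerate}
If the loop ends, output $\alpha$.

An output in step~2 is correct. If step~3 is reached, then $s_0s_1=G(s)$ for some $s$,
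and (b) gives
\[
 v(\alpha)\ \ge\ \agr(\alpha,s)\ \ge\ \tfrac12\bigl(v(\alpha0)+v(\alpha1)\bigr)-\delta
 \ \ge\ \min\{v(\alpha0),v(\alpha1)\}-\delta .
\]
The chosen bit satisfies $v(\alpha b)\le\min\{v(\alpha0),v(\alpha1)\}+2\delta$, so
$v(\alpha b)\le v(\alpha)+3\delta$. By (a), the final $\alpha$ has
$v(\alpha)\le1/2+6m\delta<1$. By (c), it is a non-output. The argument holds for every
oracle consistent with $\GapMax$.
\end{proof}

\subsection{Circuit lower bounds}

\begin{corollary}\label{cor:lb}
For every $k$ there is a generator in $\FP^{\GapMax}$ such that, for all large $n$, each
legal output is a circuit for an $n$-variable function that has no circuit of size $n^k$.
Hence $\OGTD[O]\not\subseteq\SIZE[n^k]$ for every language $O$ consistent with $\GapMax$.
\end{corollary}

\begin{proof}
Let $\lambda=\lceil(k+1)\log_2n\rceil$. A circuit of size $n^k$ is described by
$O(n^k\log n)$ bits, which is less than $2^\lambda$ for large $n$. Apply
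Theorem~\ref{thm:avoid} to the map from descriptions of $\lambda$-input circuits of this
size to their truth tables, adding dummy inputs if needed. Output a circuit that looks up
its first $\lambda$ input bits in the resulting table. A circuit of size $n^k$ for this
function would restrict to one for the table. Once $O$ is fixed, the outputs define a
language in $\OGTD[O]$.
\end{proof}

By completeness of $\GapMax$, the class $\OGTD[O]$ contains $\OGTD[\prMA]$, which contains
$\OA$ by Theorem~\ref{thm:normal} below. This gives Theorem~\ref{main:lb}(1).

\begin{corollary}\label{cor:derand}
The following are equivalent:
\textup{(i)} some language in $\P^{\NP}$ is consistent with $\GapMax$;
\textup{(ii)} $\Avoid\in\FP^{\NP}$;
\textup{(iii)} some language in $\E^{\NP}$ needs circuits of size $2^{\Omega(n)}$ for all
large $n$.
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{thm:avoid}. The other implications are known. For
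(ii)$\Rightarrow$(iii), avoid the truth tables of $n$-input circuits of size $2^{n/2}$,
which takes time $2^{O(n)}$. For (iii)$\Rightarrow$(i), the hard language gives a
pseudorandom generator computable in $\FP^{\NP}$~\cite{IW97}. One $\NP$ query then asks
whether Merlin has a proof accepted on all its outputs~\cite{GZ11}.
\end{proof}

\section{The deeper collapse}\label{sec:collapse}

\subsection{The classes}

\begin{definition}\label{def:OA}
An \emph{avoid--maximize generator} consists of polynomials $p\ge1$ and $\ell\ge a$, maps
$C_n\colon\bit^{p(n)-1}\to\bit^{p(n)}$, and predicates $V_n(z,w)$ on
$\bit^{p(n)}\times\bit^{\ell(n)}$ with $V_n(z,0^{\ell(n)})=1$. Both $C_n$ and $V_n$ are
computable in time polynomial in $n$. A \emph{seed} is a string in $\bit^{p(n)}$ outside
the range of $C_n$. Let
\[
 \mu_n(z)=\max\{w:V_n(z,w)=1\}.
\]
The legal outputs are the $a(n)$-bit suffixes of the strings $\mu_n(z)$, for seeds $z$.

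The generator is \emph{oblivious} if there are polynomial-size circuits $I_n$ and $M_n$
such that $C_n(I_n(z))=z$ for every $z$ in the range of $C_n$, and $M_n(z)=\mu_n(z)$ for
every $z$. It is \emph{strict} if it is oblivious and a seed can be computed from $1^n$ in
$\FP^{\sOprMA}$. Let $\mathcal A$, $\mathcal A_o$ and $\mathcal A_s$ denote the classes of
all, oblivious and strict avoid--maximize generators. Define
\[
 \OA=\OGTD[\mathcal A_o,\ast,\P],\qquad
 \sOA=\OGTD[\mathcal A_s,\ast,\P],\qquad
 \sOUA=\OUGTD[\mathcal A_s,\coONP,\P].
\]
\end{definition}

\subsection{A normal form for Merlin--Arthur generators}

\begin{lemma}[runs as maxima; cf.~\cite{Kre88,Hir26}]\label{lem:run}
Let $G$ be a polynomial-time oracle transducer with output length $a(n)$ on $1^n$. Let
$O_{n,z}=\{x:\exists y\ U(1^n,z,x,y)=1\}$ for a polynomial-time predicate $U$ and
polynomially bounded $y$. There are predicates $V_n$ as in Definition~\ref{def:OA} such
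that, for every $z$, the string $\mu_n(z)$ ends with $G^{O_{n,z}}(1^n)$.
\end{lemma}

\begin{proof}
Let $t$ bound the running time of $G$ under arbitrary answers. Read $w$ as
$(b_1,\dots,b_t,y_1,\dots,y_t,c)$, and run $G$, answering its $j$-th query by $b_j$. Call
$w$ \emph{feasible} if the run outputs $c$ and, whenever $b_j=1$, the run has a $j$-th
query $x_j$ and $y_j$ witnesses $x_j\in O_{n,z}$. The true answers, padded with zeros,
extend to a feasible string. Consider another feasible string and the first $b_j$ where it
differs from them. The two runs agree up to that point, and a wrong $1$ has no witness, so
this string is smaller. Hence the largest feasible string describes the true run. Let $V_n$
accept the feasible strings and the all-zero string.
\end{proof}

\begin{theorem}\label{thm:normal}
For every generator in $\FP^{\prMA}$ there is a generator in $\mathcal A$ all of whose
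legal outputs are legal for the first one, and conversely. In particular,
$\OGTD[\mathcal A,\ast,\P]=\OGTD[\prMA]$.
\end{theorem}

\begin{proof}
Let $G$ have an oracle $\Pi\in\prMA$ with verifier $W$. Choose a polynomial $N=N(n)$ that
bounds the number of inputs and the size of each circuit $r\mapsto W(x,y,r)$, for all
lengths $|x|$ that $G$ can query on $1^n$. Take $C_n=H_N$ from (F3). Let $O_{n,z}$ consist
of those $x$ for which some $y$ makes $W(x,y,\cdot)$ accept the prefixes, of the required
length, of all strings in the list obtained from $z$.

Suppose that $z$ is a seed. At the lengths that $G$ can query, $O_{n,z}$ contains the
yes-instances by perfect completeness, and it excludes the no-instances by (F3). So
$G^{O_{n,z}}(1^n)$ is a legal output of $G$, and Lemma~\ref{lem:run} supplies $V_n$.

Conversely, given a generator in $\mathcal A$, find a seed $z$ by Theorem~\ref{thm:avoid}
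and compute $\mu_n(z)$ by binary search with $\NP$ queries.
\end{proof}

\subsection{The containments}

\begin{lemma}\label{lem:onp}
For an oblivious generator, the following languages are in $\ONP$:
\[
\begin{gathered}
 K_1=\{(1^n,z):z\text{ is in the range of }C_n\},\qquad
 K_2=\{(1^n,z,u):\mu_n(z)\ge u\},\\
 K_3=\{(1^n,z,w):w\ne\mu_n(z)\}.
\end{gathered}
\]
\end{lemma}

\begin{proof}
The witness is a circuit, which the verifier runs on $z$. For $K_1$, it checks that the
result is a preimage of $z$. For $K_2$, it checks that the result $w'$ satisfies
$V_n(z,w')=1$ and $w'\ge u$. For $K_3$, it accepts if $V_n(z,w)=0$, or if $V_n(z,w')=1$ and
$w'>w$. No circuit makes these verifiers accept a non-member, and $I_n$ or $M_n$ works for
all members.
\end{proof}

\begin{theorem}[part (1) of Theorem~\ref{main:KL}]\label{thm:cont}
$\OA\subseteq\OMIN\cap\P^{\prOMA}\cap\ZPP^{\ONP}$, $\sOA\subseteq\OA\cap\OM$, and
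$\POpt\subseteq\sOUA\subseteq\sOA\cap\OUM$.
\end{theorem}

\begin{proof}
The containments $\sOUA\subseteq\sOA\subseteq\OA$ hold by definition. For an oblivious
generator, binary search with $K_2$ computes $\mu_n(z)$ from $z$. So the main task in each
case is to obtain a seed.

\emph{$\OA\subseteq\OMIN$.} Combine Theorem~\ref{thm:normal} with (F2).

\emph{$\OA\subseteq\ZPP^{\ONP}$.} A random $z$ is a seed with probability at least $1/2$,
and a query to $K_1$ tells whether it is one.

\emph{$\OA\subseteq\P^{\prOMA}$.} Let $p=p(n)$ and $k=5p$. For $|\alpha|\le p$, let
$d(\alpha)$ be the fraction of the $p$-bit extensions of $\alpha$ that lie in the range of
$C_n$. Consider the problem of distinguishing $d(\alpha)\ge(j+1)/k$ from $d(\alpha)\le j/k$,
given $(1^n,\alpha,j)$. Merlin sends a circuit. Arthur samples extensions of $\alpha$ and
accepts if the circuit inverts $C_n$ on more than a $(j+\frac12)/k$ fraction of them. Every
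circuit succeeds on a random extension with probability at most $d(\alpha)$, and $I_n$
attains this value for all $\alpha$. By Lemma~\ref{lem:zf}, the problem is in $\prOMA$.

Starting from the empty string, repeatedly append the bit with the smaller estimate of $d$
(Observation~\ref{obs:est}). Since $d(\alpha)$ is the mean of $d(\alpha0)$ and
$d(\alpha1)$, each step increases $d$ by at most $2/k$. The final string $z$ has
$d(z)\le1/2+2/5<1$, so it is a seed.

\emph{$\sOA\subseteq\OM$.} The new generator computes a seed $z$ in $\FP^{\sOprMA}$, uses
$K_2$, and outputs $(z,\mu_n(z))$. The tester rejects $(z,w)$ iff $(1^n,z)\in K_1$ or
$(1^n,z,w)\in K_3$. It is in $\coONP$, and it accepts exactly the pairs $(z,\mu_n(z))$ with
$z$ a seed. The decoder reads the suffix of $w$.

\emph{$\sOUA\subseteq\OUM$.} Use the same generator, but output only the $a(n)$-bit suffix
of $\mu_n(z)$. Keep the given tester and decoder.

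\emph{$\POpt\subseteq\sOUA$.} Take $p=1$ and let $C_n$ output $0$, so that $1$ is the only
seed. Apply Lemma~\ref{lem:run} to the given $\FP^{\NP}$ generator, with $U$ ignoring $z$,
and use the whole maximum as the advice. Constant circuits serve as $I_n$ and $M_n$. The
tester rejects $w$ iff $(1^n,1,w)\in K_3$.
\end{proof}

\subsection{The collapse}

\begin{theorem}[part (2) of Theorem~\ref{main:KL}]\label{thm:collapse}
If $\NP\subseteq\Ppoly$, then $\PH=\sOUA=\sOA=\OA$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cont} and (F2), $\sOUA\subseteq\sOA\subseteq\OA\subseteq\PH$. Let
$L\in\PH$. By (F1), $L\in\OUM$ via a generator $G$, a tester $T$ and a decoder $D$. Let
$a_n$ be the only string that $T$ accepts at length $n$. Since $\sOprMA\subseteq\prMA$,
Theorem~\ref{thm:normal} gives a generator $(C_n,V_n)$ in $\mathcal A$ whose only legal
output is $a_n$.

Inverting $C_n$ and computing $\mu_n$ are tasks in $\FP^{\NP}$. By the hypothesis they have
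polynomial-size circuits, so this generator is oblivious. By Theorem~\ref{thm:avoid}, a
seed can be computed in $\FP^{\prMA}$, and $\prMA=\sOprMA$ by (F1). So the generator is
strict. Together with $T$ and $D$, it puts $L$ in $\sOUA$.
\end{proof}

\section{An oracle separating the two collapses}\label{sec:oracle}

In this section all machines and circuits have access to the oracle.

\subsection{A language in \texorpdfstring{$\OUM$}{OUM}}

The oracle has one \emph{block} for each $n\ge1$ and is empty elsewhere. Block $n$ consists
of two Boolean tables,
\[
 F(y,i,r)\quad(y,r\in\bit^n,\ 1\le i\le2n),\qquad
 H(a,u)\quad(a\in\bit^{2n},\ u\in\bit^n).
\]
Their entries are called \emph{positions}. \emph{Slice} $y$ is the set of positions
$F(y,\cdot,\cdot)$. \emph{Rows} and \emph{columns} refer to $H$. A block is \emph{valid
with value} $a^*\in\bit^{2n}$ if there are $y^*$ and $u^*$ such that:
\begin{itemize}
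\item[(B1)] $F(y,i,r)\le F(y^*,i,r)$ for all $y,i,r$;
\item[(B2)] $F(y^*,i,r)=1$ for all $r$ if $a^*_i=1$, and for fewer than $2^n/4$ strings $r$
if $a^*_i=0$;
\item[(B3)] row $a^*$ is zero, and $H(a,u^*)=1$ for every $a\ne a^*$.
\end{itemize}
The \emph{plain} block for $(a^*,y^*,u^*)$ has ones exactly at the positions $F(y^*,i,r)$
with $a^*_i=1$ and $H(a,u^*)$ with $a\ne a^*$. It is valid.

For an oracle $A$ whose blocks are all valid, let $L_A$ be the set of strings $1^n$ such
that the value of block $n$ starts with $1$.

\begin{lemma}\label{lem:inOUM}
If all blocks of $A$ are valid, then $L_A\in\OUM^A$.
\end{lemma}

\begin{proof}
By (B1) and (B2), deciding from $(1^n,i)$ whether $a^*_i=1$ is in $\sOprMA^A$, with
verifier $F$ and oblivious proof $y^*$. So a generator computes $a^*$. The tester accepts
$a$ iff row $a$ is zero. By (B3), it accepts only $a^*$, and $u^*$ is an oblivious witness
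for its complement. On input $1^n$ the decoder outputs the first bit of the advice, and it
rejects all other inputs.
\end{proof}

\subsection{Defeating one generator}

\begin{lemma}\label{lem:block}
Fix clocked oracle machines for an avoid--maximize generator $(C_n,V_n)$ and a decoder $D$,
and a polynomial $s$. For all large $n$ and every setting of the other blocks, there is a
valid block $n$ under which one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] no circuit of size $s(n)$ inverts $C_n$ on its whole range;
\item[\textup{(ii)}] for some legal output $a$, the bit $D(1^n,a)$ differs from the first
bit of the value of the block.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both (i) and (ii) fail under every valid block. Choose a polynomial $q\ge n$
such that $p(n)\le q$, there are at most $2^q$ circuits $I$ of size $s(n)$, and each of the
computations $C_n(\cdot)$, $C_n(I(\cdot))$, $V_n(\cdot,\cdot)$ and $D(1^n,\cdot)$ makes at
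most $q$ queries. Put
\[
 k=7q^2,\qquad t=5k^2q .
\]
Take $n$ so large that $ktq<2^n/8$; then also $t\le2^q$.

A position is \emph{free} if it belongs to $H$ or has the form $F(y,i,r)$ with $i\le n$.
A \emph{certificate} for $z$ is a pair $(O,Z)$ of disjoint sets of positions such that
$|O\cup Z|\le q$, all positions of $O$ are free, and $z$ is in the range of $C_n$ under
every block that is $1$ on $O$ and $0$ on $Z$.

\begin{claim}
For every $z\in\bit^{p(n)}$ and every set $S$ of at most $tq$ positions, $z$ has a
certificate $(O,Z)$ with $O\cap S=\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
Call a block, valid or not, \emph{admissible} if its ones are at free positions outside
$S$. Choose an admissible block $X'$ that maximizes $w=\mu_n(z)$. Let $d$ be the answer of
$D$ on $1^n$ under $X'$, with the suffix of $w$ as advice. Let $P$ be the set of positions
queried by this computation and by $V_n(z,w)$; thus $|P|\le2q$. Under every admissible
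block that agrees with $X'$ on $P$, the predicate still accepts $w$. By maximality we still
have $\mu_n(z)=w$, and the decoder still answers $d$.

Since $|P\cup S|<2^{n-1}$, we can choose $y^*$, $u^*$ and $a^*=b\,0^n$, with $b\in\bit^n$
and $b_1\ne d$, so that slice $y^*$, column $u^*$ and row $a^*$ all avoid $P\cup S$. Start
from the plain block for $(a^*,y^*,u^*)$. Turn on each position of $P$ that is $1$ in $X'$.
Whenever such a position is $F(y,i,r)$, also turn on $F(y^*,i,r)$.

The resulting block $X$ is admissible and agrees with $X'$ on $P$. It is valid with value
$a^*$; for (B2), note that $2q<2^n/4$. Under $X$ the decoder errs on the advice obtained
from $z$. Since (ii) fails, $z$ is not a seed, so it has a preimage. Let $O$ and $Z$ be the
positions that $C_n$ queries on this preimage and that hold $1$ and $0$, respectively.
\end{proof}

Applying the claim $t$ times, fix for each $z$ certificates $(O_{z,j},Z_{z,j})$,
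$1\le j\le t$, such that the sets $O_{z,1},\dots,O_{z,t}$ are pairwise disjoint.

\emph{Choosing candidate seeds.} A \emph{base block} is a plain block whose value has the
form $1^nc$ with $c\in\bit^n$. Turning on free positions outside row $1^nc$ keeps it valid,
because slice $y^*$ is already $1$ for all $i\le n$. A \emph{sparse block} is obtained from
a base block by turning on at most $q$ of the sets $O_{z,j}$. The number of sparse blocks
is at most
\[
 2^{3n}(2^qt+1)^q\ \le\ 2^{2q^2+4q}\ <\ 2^k .
\]
Under any block, at least half of all strings $z$ are seeds. By the union bound, there are
$z_1,\dots,z_k$ such that
\begin{equation}\label{eq:hit}
 \text{under every sparse block, some $z_i$ is a seed.}
\end{equation}

\emph{Planting preimages.} The certificates of $z_1,\dots,z_k$ involve at most $ktq<2^n$
positions. Fix a base block whose slice $y^*$, column $u^*$ and row $1^nc$ avoid all of
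them. Choose $j_1,\dots,j_k\in\{1,\dots,t\}$ independently and uniformly, and write
$O_i=O_{z_i,j_i}$ and $Z_i=Z_{z_i,j_i}$. Let $X$ be the base block with $O_1,\dots,O_k$
turned on. It is valid.

For $i\ne i'$, the set $Z_i$ meets at most $q$ of the $t$ disjoint candidates for $O_{i'}$.
Hence, with probability at least $1-k^2q/t=4/5$, no $O_{i'}$ meets any $Z_i$. In that case
$X$ satisfies all $k$ chosen certificates, and every $z_i$ is in the range of $C_n$.

\emph{A circuit notices few plantings.} Fix a circuit $I$ of size $s(n)$, and consider the
computation of $C_n(I(z_1)),\dots,C_n(I(z_k))$ under $X$. It makes at most $kq$ queries.
Say that it \emph{notices} $i$ if it queries a position of $O_i$.

Reveal the choices $j_i$ gradually. For each query and each $i$ not yet noticed, at most
one $j$ has this query in $O_{z_i,j}$; if there is one, test whether $j_i=j$. The outcomes
of the tests so far determine the answer to the query. There are at most $k^2q$ tests in
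all. Given the earlier outcomes, an unnoticed $j_i$ is uniform among at least
$t-kq\ge4k^2q$ values, so each test succeeds with conditional probability at most
$1/(4k^2q)$. Thus more than $q$ indices are noticed with probability at most
\[
 \binom{k^2q}{q+1}(4k^2q)^{-(q+1)}\ \le\ 4^{-(q+1)} .
\]
By the union bound, with probability at least $3/4$ no circuit of size $s(n)$ notices more
than $q$ indices.

\emph{The contradiction.} Fix $X$ for which both events occur. Since $X$ is valid and (i)
fails, some circuit $I$ of size $s(n)$ has $C_n(I(z_i))=z_i$ under $X$ for all $i$. Turn
on, in the base block, only the sets $O_i$ that this computation notices. The result is a
sparse block, and it gives the same answers as $X$ to all queries of the computation. Under
this block no $z_i$ is a seed, contrary to~\eqref{eq:hit}.
\end{proof}

\begin{theorem}[part (3) of Theorem~\ref{main:KL}]\label{thm:oracle}
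There is an oracle $A$ such that $\OUM^A\not\subseteq\OA^A$. For this oracle,
$\sOUA^A\subsetneq\OUM^A$ and $\sOA^A\subsetneq\OM^A$.
\end{theorem}

\begin{proof}
Start with a plain block for every $n$, and enumerate all tuples $(C,V,D,s)$ as in
Lemma~\ref{lem:block}. For each tuple in turn, pick a sufficiently large $n$ beyond all
frozen blocks and replace block $n$ by the one from the lemma. Then freeze block $n$ and
the finitely many blocks that these machines and circuits can query at length $n$.

All blocks of the final oracle $A$ are valid, so $L_A\in\OUM^A$ by Lemma~\ref{lem:inOUM}.
If $L_A$ were in $\OA^A$, then its generator, decoder and circuit-size bound would form a
tuple for which (i) and (ii) fail at every length. So $L_A\notin\OA^A$. Finally, the proofs
of $\sOUA\subseteq\OUM\cap\OA$ and $\sOA\subseteq\OM\cap\OA$ relativize.
\end{proof}

\begin{remark}
The proof does not use the circuits $M_n$. The separation therefore holds even if the
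maximization step is unrestricted. By Theorem~\ref{thm:normal}, which relativizes, it fails
if the circuits $I_n$ are dropped as well.
\end{remark}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item \emph{Single-valued avoidance.} Can $\Avoid$ be solved in $\FP^{\prMA}$ with an
output that does not depend on the answers outside the promise? This would give
fixed-polynomial lower bounds for $\OGTD[\prMA]$ and remove the advice bit
from~\cite{RW26}.
\item \emph{Lower bounds.} Does $\OA$ or $\OM$ contain, for every $k$, a language outside
$\SIZE[n^k]$?
\item \emph{Strictness.} Is $\OA=\sOA$, or at least $\OA\subseteq\P^{\sOprMA}$? The shifts
in Lemma~\ref{lem:zf} need not preserve pointwise domination, so our seed search gives only
$\P^{\prOMA}$.
\end{enumerate}

\begin{thebibliography}{KKMP21}\small
\bibitem[AGHK11]{AGHK11} B.~Ayd{\i}nl{\i}o\u{g}lu, D.~Gutfreund, J.~Hitchcock, A.~Kawachi.
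Derandomizing Arthur--Merlin games and approximate counting implies exponential-size lower
bounds. \emph{Comput. Complexity} 20, 2011.
\bibitem[BCG+96]{BCG96} N.~Bshouty, R.~Cleve, R.~Gavald\`a, S.~Kannan, C.~Tamon. Oracles
and queries that are sufficient for exact learning. \emph{JCSS} 52, 1996.
\bibitem[Cai07]{Cai07} J.-Y.~Cai. $\mathrm{S}_2^p\subseteq\mathrm{ZPP}^{\mathrm{NP}}$.
\emph{JCSS} 73, 2007.
\bibitem[CHR24]{CHR24} L.~Chen, S.~Hirahara, H.~Ren. Symmetric exponential time requires
near-maximum circuit size. STOC 2024.
\bibitem[CR06]{CR06} V.~Chakaravarthy, S.~Roy. Oblivious symmetric alternation. STACS 2006.
\bibitem[CR11]{CR11} V.~Chakaravarthy, S.~Roy. Arthur and Merlin as oracles.
\emph{Comput. Complexity} 20, 2011.
\bibitem[FSW09]{FSW09} L.~Fortnow, R.~Santhanam, R.~Williams. Fixed-polynomial size circuit
bounds. CCC 2009.
\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser, S.~Micali. How to construct random
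functions. \emph{JACM} 33, 1986.
\bibitem[Gol11]{Gol11} O.~Goldreich. In a world of P${}={}$BPP. LNCS 6650, 2011.
\bibitem[GZ11]{GZ11} O.~Goldreich, D.~Zuckerman. Another proof that BPP${}\subseteq{}$PH
(and more). LNCS 6650, 2011.
\bibitem[Hir26]{Hir26} E.~A.~Hirsch. A note on input-oblivious unambiguous hierarchies.
arXiv:2611.33126.
\bibitem[HV26a]{HV26a} E.~A.~Hirsch, I.~Volkovich. Upper and lower bounds for the linear
ordering principle. STACS 2026.
\bibitem[HV26b]{HV26b} E.~A.~Hirsch, I.~Volkovich. The ultimate Karp--Lipton collapse.
arXiv:2611.16096.
\bibitem[HVW26]{HVW26} E.~A.~Hirsch, I.~Volkovich, R.~Williams, 2026. Cited as reported
in~\cite{HV26b}.
\bibitem[IW97]{IW97} R.~Impagliazzo, A.~Wigderson. P${}={}$BPP if E requires exponential
circuits: derandomizing the XOR lemma. STOC 1997.
\bibitem[Je\v{r}04]{Jer04} E.~Je\v{r}\'abek. Dual weak pigeonhole principle, Boolean
complexity, and derandomization. \emph{Ann. Pure Appl. Logic} 129, 2004.
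\bibitem[Kan82]{Kan82} R.~Kannan. Circuit-size lower bounds and non-reducibility to sparse
sets. \emph{Inform. Control} 55, 1982.
\bibitem[KKMP21]{KKMP21} R.~Kleinberg, O.~Korten, D.~Mitropolsky, C.~Papadimitriou. Total
functions in the polynomial hierarchy. ITCS 2021.
\bibitem[KL80]{KL80} R.~Karp, R.~Lipton. Some connections between nonuniform and uniform
complexity classes. STOC 1980.
\bibitem[KLOR26]{KLOR26} O.~Korten, J.~Li, I.~C.~Oliveira, H.~Ren. Approximate counting and
the provability of combinatorial principles. arXiv:2611.33356.
\bibitem[Kor22]{Kor22} O.~Korten. The hardest explicit construction. FOCS 2021.
\bibitem[KP24]{KP24} O.~Korten, T.~Pitassi. Strong vs.\ weak range avoidance and the linear
ordering principle. FOCS 2024.
\bibitem[Kre88]{Kre88} M.~Krentel. The complexity of optimization problems. \emph{JCSS} 36,
1988.
\bibitem[KW98]{KW98} J.~K\"obler, O.~Watanabe. New collapse consequences of NP having small
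circuits. \emph{SIAM J. Comput.} 28, 1998.
\bibitem[Li24]{Li24} Z.~Li. Symmetric exponential time requires near-maximum circuit size:
simplified, truly uniform. STOC 2024.
\bibitem[LW86]{LW86} N.~Littlestone, M.~Warmuth. Relating data compression and
learnability. Manuscript, 1986.
\bibitem[Nis91]{Nis91} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20,
1991.
\bibitem[PWW88]{PWW88} J.~Paris, A.~Wilkie, A.~Woods. Provability of the pigeonhole
principle and the existence of infinitely many primes. \emph{J. Symb. Logic} 53, 1988.
\bibitem[RW26]{RW26} H.~Ren, R.~Williams. Near-maximum circuit lower bounds for exponential
time with Merlin--Arthur queries. arXiv:2607.09963.
\bibitem[Wil85]{Wil85} C.~Wilson. Relativized circuit complexity. \emph{JCSS} 31, 1985.
\bibitem[ZF87]{ZF87} S.~Zachos, M.~F\"urer. Probabilistic quantifiers vs.\ distrustful
adversaries. FSTTCS 1987.
\end{thebibliography}

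\end{document}
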